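# A short proof of the two-weight Sobolev embedding theorem for Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries and Veraar characterized the embeddings $F^{s_0}_{p_0,q_0}(w_0)\hookrightarrow F^{s_1}_{p_1,q_1}(w_1)$ for $A_\infty$ weights, $s_0>s_1$ and $0<p_0\le p_1<\infty$. We give a one-page proof of their theorem in the full parameter range. Apart from Hölder's and Chebyshev's inequalities, it uses only Muckenhoupt's scalar maximal theorem and Peetre's pointwise inequality. It applies unchanged to Banach-valued distributions. A supplement derives the Besov and Jawerth–Franke embeddings by the same method.

## 1. Introduction

### The theorem

Let $X\ne\{0\}$ be a Banach space with norm $|\cdot|$; the reader may take $X=\mathbb C$. Fix $\varphi\in\mathscr S(\mathbb R^d)$ with $0\le\widehat\varphi\le1$, $\widehat\varphi(\xi)=1$ for $|\xi|\le1$, and $\widehat\varphi(\xi)=0$ for $|\xi|\ge3/2$. Put
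$$\varphi_0=\varphi,\qquad \widehat\varphi_k(\xi)=\widehat\varphi(2^{-k}\xi)-\widehat\varphi(2^{1-k}\xi)\quad(k\ge1).$$
For $f\in\mathscr S'(\mathbb R^d;X)$, write $f_k=\varphi_k*f$ and
$$\|f\|_{F^s_{p,q}(w)}=\big\|(2^{ks}|f_k|)_{k\ge0}\big\|_{L^p(w;\ell^q)},\qquad
\|f\|_{B^s_{p,q}(w)}=\big\|(2^{ks}|f_k|)_{k\ge0}\big\|_{\ell^q(L^p(w))}.$$

Write $w(E)=\int_Ew$ and $\langle u\rangle_Q=|Q|^{-1}\int_Qu$. For $1<p<\infty$, a locally integrable, almost everywhere positive function $w$ belongs to $A_p$ if
$$[w]_{A_p}:=\sup_{\text{cubes }Q}\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}<\infty.$$
These classes increase with $p$, and their union is $A_\infty$.

Let $\mathcal Q_k$ be the partition of $\mathbb R^d$ into the cubes $Q_{k,m}=2^{-k}\big(m+[-\tfrac12,\tfrac12)^d\big)$, $m\in\mathbb Z^d$.

**Theorem 1** (for $X=\mathbb C$, Meyries–Veraar [13, Theorem 1.2]). *Let $w_0,w_1\in A_\infty$, $s_0>s_1$, $0<p_0\le p_1<\infty$ and $0<q_0,q_1\le\infty$. There is a continuous embedding*
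$$F^{s_0}_{p_0,q_0}(w_0)\hookrightarrow F^{s_1}_{p_1,q_1}(w_1)$$
*if and only if*
$$\Lambda:=\sup_{k\ge0}\ \sup_{Q\in\mathcal Q_k}2^{-k(s_0-s_1)}\frac{w_1(Q)^{1/p_1}}{w_0(Q)^{1/p_0}}<\infty.\tag{C}$$

### Earlier proofs

The unweighted embedding is due to Jawerth [9]; Johnsen and Sickel [10] gave another proof. Power weights were treated in [12]. The proof of Theorem 1 in [13] has four ingredients:

1. The two-weight Besov embedding theorem of Haroske and Skrzypczak [7], which rests on wavelet characterizations. It is used in both directions.
2. A weighted Gagliardo–Nirenberg inequality.
3. Two lemmas on the weights $w_0^{-\varepsilon}w_1^{1+\delta}$, based on the reverse Hölder inequality.
4. An absorption argument, followed by density and Fatou arguments to remove an a priori finiteness assumption.

De Nápoli, Drelichman and Saintier [3] follow this scheme for radial functions. Drihem [4] treats general weight sequences, and Bu, Yang, Yuan and Zhang [2] treat matrix $A_\infty$ weights. Both work in sequence spaces, so they first need a $\varphi$-transform or wavelet characterization. Bu, Chen, Hytönen, Yang and Yuan [1, Section 11] obtain multi-parameter matrix-weighted embeddings within a theory of the same kind. Lorist and Wagenaar [11] prove related critical two-weight inequalities for difference norms by sparse domination.

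### What is new

The contribution is the proof in Section 3. It uses none of ingredients 1–4. It also needs no discrete characterization of the spaces, stopping cubes, interpolation or vector-valued maximal inequality. There are no case distinctions: $p_0=p_1$, $q_0=\infty$ and exponents below $1$ are all covered at once. The proof also shows that the norm of the embedding is comparable to $\Lambda$.

The idea is to factor a unit vector $G\in L^a(w_0)$ as $G=\rho H$, where $H^bw_1=G^aw_0$. Then $H$ is a unit vector of $L^b(w_1)$, and Hölder's inequality turns (C) into a bound on the averages of $\rho$. After discarding at most half of each cube, the sum over scales becomes a geometric series.

Two devices are borrowed. Cutting a geometric series at a scale depending on the point goes back to Hedberg [8]. Replacing cubes by subsets of proportional measure comes from Frazier and Jawerth [6]. Lemma 2 below is a relative of the two-weight inequalities for potentials, such as those in [16]. I claim novelty for its proof, which I have not seen elsewhere, rather than for its statement.

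## 2. Two classical facts

Let $Mu(x)=\sup_{Q\ni x}\langle|u|\rangle_Q$ be the Hardy–Littlewood maximal function over axis-parallel cubes. Implicit constants depend only on $d$, the exponents and the Muckenhoupt constants of the weights.

**(M) Muckenhoupt's theorem** [14]. *If $1<p<\infty$ and $w\in A_p$, then $M$ is bounded on $L^p(w)$.*

By the definition of $A_p$, we then have $w^{1-p'}\in A_{p'}$. So $M$ is also bounded on the dual space $L^{p'}(w^{1-p'})$.

**(P) Peetre's inequality** [15]. *If $0<r\le1$, $f\in\mathscr S'(\mathbb R^d;X)$ and $Q\in\mathcal Q_k$, then*
$$\sup_Q|f_k|^r\lesssim\inf_QM(|f_k|^r).$$

The appendix recalls the standard proof of (P), to confirm that it holds in this generality.

We also note that Hölder's inequality and the definition of $A_p$ give, for $u\ge0$,
$$\langle u\rangle_Q^p\le\frac{[w]_{A_p}}{w(Q)}\int_Qu^pw.\tag{1}$$

## 3. Proof of Theorem 1

Fix $0<r<\min\{1,p_0,q_1\}$ so small that $w_i\in A_{p_i/r}$ for $i=0,1$. Put
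$$a=p_0/r,\qquad b=p_1/r,\qquad\sigma=(s_0-s_1)r.$$
Then $1<a\le b<\infty$ and $\sigma>0$. Condition (C) reads
$$w_1(Q)^{1/b}\le\Lambda^r2^{k\sigma}w_0(Q)^{1/a}\qquad(Q\in\mathcal Q_k).\tag{2}$$

**Lemma 2.** *Assume (C). For every positive function $G\in L^a(w_0)$, the function*
$$T=\sum_{k\ge0}2^{-k\sigma}\sum_{Q\in\mathcal Q_k}\big(\inf_QG\big)\mathbf 1_Q$$
*satisfies $\|T\|_{L^b(w_1)}\lesssim\Lambda^r\|G\|_{L^a(w_0)}$.*

*Proof.* Normalize $\|G\|_{L^a(w_0)}=1$. Define $H$ and $\rho$ almost everywhere by
$$H^bw_1=G^aw_0,\qquad G=\rho H.$$
Then $\|H\|_{L^b(w_1)}=1$, so Hölder's inequality gives
$$\int_Q\rho^aw_0=\int_QH^{b-a}w_1\le w_1(Q)^{a/b}.$$
By (1) and (2), it follows that $\langle\rho\rangle_Q\le K2^{k\sigma}$ for $Q\in\mathcal Q_k$, where $K=[w_0]_{A_a}^{1/a}\Lambda^r$.

Let $E_k=\{2^{-k\sigma}\rho\le2K\}$. Chebyshev's inequality gives
$$|Q\cap E_k|\ge\tfrac12|Q|\qquad(Q\in\mathcal Q_k).\tag{3}$$
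Summing a geometric series whose terms are at most $2K$ gives
$$\sum_k2^{-k\sigma}G\,\mathbf 1_{E_k}=H\sum_k2^{-k\sigma}\rho\,\mathbf 1_{E_k}\le\frac{2K}{1-2^{-\sigma}}\,H.\tag{4}$$

Now let $h\ge0$ have norm $1$ in $L^{b'}(w_1^{1-b'})$. Since $Mh\ge\langle h\rangle_Q$ on $Q$, (3) implies
$$\big(\inf_QG\big)\int_Qh\le2\int_{Q\cap E_k}G\,Mh\qquad(Q\in\mathcal Q_k).$$
Multiply by $2^{-k\sigma}$ and sum over $Q$ and $k$. By (4), Hölder's inequality and (M),
$$\int Th\lesssim K\int H\,Mh\le K\,\|H\|_{L^b(w_1)}\|Mh\|_{L^{b'}(w_1^{1-b'})}\lesssim K.$$
Taking the supremum over $h$ proves the lemma. ∎

**Sufficiency.** Assume (C) and let $0\ne f\in F^{s_0}_{p_0,q_0}(w_0)$. Put
$$G=M\Big(\sup_k2^{ks_0r}|f_k|^r\Big)>0.$$
By (M) and (P),
$$\|G\|_{L^a(w_0)}\lesssim\|f\|^r_{F^{s_0}_{p_0,\infty}(w_0)},\qquad
2^{ks_0r}\sup_Q|f_k|^r\lesssim\inf_QG\quad(Q\in\mathcal Q_k).\tag{5}$$
The second estimate gives $\sum_k2^{ks_1r}|f_k|^r\lesssim T$. Hence, by Lemma 2,
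$$\|f\|_{F^{s_1}_{p_1,r}(w_1)}\lesssim\|T\|_{L^b(w_1)}^{1/r}\lesssim\Lambda\,\|f\|_{F^{s_0}_{p_0,\infty}(w_0)}.$$
Since $\ell^r\subset\ell^{q_1}$ and $\ell^{q_0}\subset\ell^\infty$, the embedding follows.

**Necessity.** Fix a nonzero $\psi\in\mathscr S(\mathbb R^d;X)$ with $\widehat\psi$ supported in $\{\frac34\le|\xi|\le1\}$. For $Q=Q_{k,m}$, put $\psi_Q(x)=\psi(2^kx-m)$. Then
$$|\psi_Q|^r\lesssim M\mathbf 1_Q,\qquad\mathbf 1_Q\lesssim M(|\psi_Q|^r).$$
For $Q=Q_{0,0}$, these hold because $M\mathbf 1_Q(x)\gtrsim(1+|x|)^{-d}$ and $\psi\ne0$, respectively. The general case follows by translation and dilation. Thus (M) gives $\|\psi_Q\|_{L^{p_i}(w_i)}\simeq w_i(Q)^{1/p_i}$.

On the support of $\widehat{\psi_Q}$, the function $\widehat\varphi(2^{-j}\,\cdot)$ equals $1$ for $j\ge k$ and $0$ for $j<k$. So $\varphi_j*\psi_Q=\delta_{jk}\psi_Q$, and
$$\|\psi_Q\|_{F^{s_i}_{p_i,q_i}(w_i)}=2^{ks_i}\|\psi_Q\|_{L^{p_i}(w_i)}\simeq2^{ks_i}w_i(Q)^{1/p_i}\qquad(i=0,1).\tag{6}$$
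Testing the embedding on the functions $\psi_Q$ bounds $\Lambda$ by a constant times its norm. This completes the proof of Theorem 1. ∎

## 4. Supplement: the other embeddings of Meyries and Veraar

This section is not needed for Theorem 1. It shows that the same method recovers [13, Theorem 1.3].

**Theorem 3.** *Under the hypotheses of Theorem 1, each of the following embeddings is equivalent to (C):*

- (i) $B^{s_0}_{p_0,q_0}(w_0)\hookrightarrow B^{s_1}_{p_1,q_1}(w_1)$, *provided $q_0\le q_1$;*
- (ii) $F^{s_0}_{p_0,q_0}(w_0)\hookrightarrow B^{s_1}_{p_1,p_0}(w_1)$, *provided $p_0<p_1$;*
- (iii) $B^{s_0}_{p_0,p_1}(w_0)\hookrightarrow F^{s_1}_{p_1,q_1}(w_1)$, *provided $p_0<p_1$.*

For scalar functions, (i) is contained in [7]. Without weights, (ii) and (iii) are due to Jawerth [9] and Franke [5]. In [13] they are proved by interpolation for $p_0>1$, $q_i\ge1$ and $w_i\in A_{p_i}$. Remark 3.5 there notes that the interpolation identities needed for the full range appeared to be unavailable. The proof below needs none. As in Vybíral's unweighted proof [18], duality is used for (iii).

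For a family indexed by cubes, $\ell^p(\ell^t)$ denotes the $\ell^t$ norm over $Q\in\mathcal Q_k$, followed by the $\ell^p$ norm over $k\ge0$.

**Lemma 4.** *If $0<p<t<\infty$, $w\in A_\infty$ and $u\ge0$ is measurable, then*
$$\big\|\big(w(Q)^{1/p}\inf_Qu\big)_Q\big\|_{\ell^p(\ell^t)}\lesssim\|u\|_{L^p(w)}.$$

*Proof.* Replacing $u$ by $u^p$ and $t$ by $t/p$, we may assume $p=1$. Let $c_Q\ge0$ satisfy $\sum_{Q\in\mathcal Q_k}c_Q^{t'}\le1$ for every $k$. Put
$$c_k=\sum_{Q\in\mathcal Q_k}c_Q\mathbf 1_Q,\qquad\Phi_k=\sum_{j\ge k}c_j.$$
Then
$$\|\Phi_k\|_{L^{t'}(dx)}\le\sum_{j\ge k}2^{-jd/t'}=K2^{-kd/t'},\qquad K=(1-2^{-d/t'})^{-1}.$$
By Chebyshev's inequality, the sets $E_k=\{\Phi_k\le2K\}$ satisfy (3). Applying (1) to $\mathbf 1_{E_k}$ gives $w(Q)\lesssim w(Q\cap E_k)$ for $Q\in\mathcal Q_k$.

Also $\sum_kc_k\mathbf 1_{E_k}\le2K$. Indeed, if $j$ is the least index with $x\in E_j$, the sum at $x$ is at most $\Phi_j(x)$. Therefore
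$$\sum_k\sum_{Q\in\mathcal Q_k}c_Q\,w(Q)\inf_Qu\lesssim\int\sum_kc_k\mathbf 1_{E_k}\,uw\le2K\int uw.$$
Take the supremum over $(c_Q)$. ∎

*Proof of Theorem 3.* Necessity follows from (6), which holds equally for the Besov norms.

Assume (C). For $Q\in\mathcal Q_k$ and $i=0,1$, put
$$\alpha^{(i)}_Q=2^{ks_i}w_i(Q)^{1/p_i}\sup_Q|f_k|.$$
Then $\alpha^{(1)}_Q\le\Lambda\alpha^{(0)}_Q$. Moreover, for every $0<q\le\infty$,
$$\|f\|_{B^{s_i}_{p_i,q}(w_i)}\le\|\alpha^{(i)}\|_{\ell^q(\ell^{p_i})}\lesssim\|f\|_{B^{s_i}_{p_i,q}(w_i)}.\tag{7}$$
The first inequality is immediate, and the second follows from (P) and (M).

(i) Use (7) and $\ell^{q_0}(\ell^{p_0})\subset\ell^{q_1}(\ell^{p_1})$.

(ii) By (7), (5) and Lemma 4 with $u=G^{1/r}$,
$$\|f\|_{B^{s_1}_{p_1,p_0}(w_1)}\le\Lambda\|\alpha^{(0)}\|_{\ell^{p_0}(\ell^{p_1})}\lesssim\Lambda\|G^{1/r}\|_{L^{p_0}(w_0)}\lesssim\Lambda\|f\|_{F^{s_0}_{p_0,q_0}(w_0)}.$$

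(iii) Let $v=w_1^{1-b'}\in A_{b'}$, and let $h\ge0$ have norm $1$ in $L^{b'}(v)$. Hölder's inequality gives
$$\int_Qh\le|Q|\inf_QMh\le w_1(Q)^{1/b}v(Q)^{1/b'}\inf_QMh.$$
Summing over the cubes and using Hölder's inequality for sequences, we obtain
$$\int\sum_k2^{ks_1r}|f_k|^r\,h\le\|\alpha^{(1)}\|^r_{\ell^{p_1}(\ell^{p_0})}\,\big\|\big(v(Q)^{1/b'}\inf_QMh\big)_Q\big\|_{\ell^{b'}(\ell^{a'})}.$$
Since $b'<a'$, the last factor is bounded by a constant, by Lemma 4 and (M). Taking the supremum over $h$ and using (7),
$$\|f\|_{F^{s_1}_{p_1,q_1}(w_1)}\le\|f\|_{F^{s_1}_{p_1,r}(w_1)}\lesssim\Lambda\|\alpha^{(0)}\|_{\ell^{p_1}(\ell^{p_0})}\lesssim\Lambda\|f\|_{B^{s_0}_{p_0,p_1}(w_0)}.\qquad∎$$

The remaining four embeddings of [13, Theorem 1.3] concern Bessel-potential and Sobolev–Slobodetskii spaces. As in [13], they follow from Theorem 1 and the one-weight inclusions
$$F^s_{p,1}(w)\hookrightarrow H^{s,p}(w),\,W^{s,p}(w)\hookrightarrow F^s_{p,\infty}(w).$$
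These hold for every $X$, $1<p<\infty$ and $w\in A_p$, with $s\ge0$ in the case of $W$; see [12, Proposition 3.12].

## Appendix: the standard proof of (P)

The argument is of the kind used by Strömberg and Torchinsky [17]. Put $u=f_k(2^{-k}\,\cdot)$. This function is continuous and of polynomial growth. It satisfies $u=\eta*u$, where $\eta\in\mathscr S(\mathbb R^d)$ is fixed with $\widehat\eta=1$ on $\{|\xi|\le2\}$. For $N>0$, define
$$S_N(x)=\sup_y\frac{|u(y)|}{(1+|x-y|)^N},\qquad I_N(x)=\int\frac{|u(z)|^r}{(1+|x-z|)^{Nr}}\,dz.$$
The decay of $\eta$ and the inequality $1+|x-z|\le(1+|x-y|)(1+|y-z|)$ give
$$S_N(x)\le C_N\int\frac{|u(z)|}{(1+|x-z|)^N}\,dz\le C_NS_N(x)^{1-r}I_N(x).$$
Thus
$$S_N(x)^r\le C_NI_N(x)\quad\text{whenever }S_N(x)<\infty.\tag{8}$$

Take $N=(d+1)/r$, and choose $L\ge N$ so large that $S_L$ is finite everywhere. Applying (8) with $L$ gives
$$|u(y)|^r\le C_LI_L(y)\le C_LI_N(y)\le C_L(1+|x-y|)^{Nr}I_N(x).$$
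So $S_N(x)$ is finite whenever $I_N(x)$ is. Hence the inequality in (8) holds for every $x$, with $C_N$ independent of $u$.

Splitting the integral into dyadic annuli gives $I_N(x)\lesssim M(|u|^r)(x)$. Therefore $|u(y)|^r\lesssim M(|u|^r)(x)$ whenever $|x-y|\le\sqrt d$. Rescaling gives (P). ∎
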